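\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\var}{\operatorname{var}}
\newcommand{\fr}{\operatorname{free}}
\newcommand{\embf}[1]{\textbf{\upshape #1}}

\begin{document}

\title{Regular $g$-measures are finitary\\ down to the square-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regular $g$-measure is a stationary process whose transition probabilities are positive and depend continuously on the past. The transition probabilities determine the process as soon as their continuity rates are $o(k^{-1/2})$. General perfect simulation schemes, in contrast, stop at rates of order $1/k$. We close this gap: every regular $g$-measure with rates $o(k^{-1/2})$, in particular every one with square-summable rates, is a finitary factor of an i.i.d.\ process. The exponent $1/2$ cannot be lowered. We also show that this result is out of reach of coupling from the past, by exhibiting a $g$-measure with rates $O(1/k)$ that no such scheme can generate.
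\end{abstract}

\section{Introduction}
\label{S1}

A $g$-measure~\cite{kea72}, or chain of infinite order~\cite{har55}, is a process described by the law of its next symbol given its whole past. Its memory is measured by the \emph{continuity rates} $\var_k$, which bound the influence of the symbols more than $k$ steps back. When these rates decay slowly, the process can behave very differently from a Markov chain. Fern\'andez, Gallo and Maillard~\cite{fgm11} showed that it need not be Gibbsian; see \cite{beel18,bfv19} for the converse question and \cite{elp20} for a survey. Bramson and Kalikow~\cite{bk93} showed that it need not be determined by its transition probabilities.

The non-Gibbsian measure of \cite{fgm11} does keep one strong Markovian feature: thanks to its renewals, it can be \emph{perfectly simulated}. It is produced from an i.i.d.\ sequence by a shift-invariant rule that outputs each symbol, with no error, after reading finitely many inputs. In the language of ergodic theory, it is a \emph{finitary factor} of an i.i.d.\ process. This property is strictly stronger than being isomorphic to a Bernoulli shift, and it excludes phase coexistence \cite{ms94,vdbs99}. Which continuity rates guarantee it?

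For uniqueness, the corresponding question has a sharp answer. Johansson and \"Oberg~\cite{jo03} proved uniqueness when $\sum_k\var_k^2<\infty$. Johansson, \"Oberg and Pollicott~\cite{jop12} obtained uniqueness and the Bernoulli property when $\var_k=o(k^{-1/2})$. Berger, Hoffman and Sidoravicius~\cite{bhs18} showed that no smaller exponent suffices.

For perfect simulation, the general result is that of Comets, Fern\'andez and Ferrari~\cite{cff02}, who use coupling from the past~\cite{pw96} under a condition going back to \cite{har55,ber87}. Their condition covers $\var_k=o(1/k)$, but no power $k^{-a}$ with $a<1$. Slower rates have been treated under structural assumptions, such as variable-length memory or better continuity along typical pasts \cite{gal11,dsp12,gg13}, or attractiveness, under which finitary coding is equivalent to uniqueness~\cite{gt14}. To our knowledge, no general result was available for exponents between $1/2$ and $1$.

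In this paper we settle the whole range:
\begin{itemize}
\item Every regular $g$-measure with $\var_k=o(k^{-1/2})$ is a finitary factor of an i.i.d.\ process (Theorem~\ref{th:main}). No monotonicity, renewal structure or smallness is assumed.
\item There is a regular $g$-measure with $\var_k=O(1/k)$ that cannot be generated by coupling from the past (Theorem~\ref{th:cftp}).
\item The exponent $1/2$ in the first statement is optimal. This follows from \cite{bhs18} by a known argument (Proposition~\ref{pr:sharp}).
\end{itemize}
There are, therefore, two different thresholds. Codings that follow the transition probabilities one symbol at a time exist in general only down to $1/k$. Codings that may look in both directions exist down to $k^{-1/2}$.

Let us explain the idea of the first result. The uniqueness proofs of \cite{jo03,jop12} compare \emph{two} pasts at a time. A simulation has to commit to a symbol while the past is still unknown, so it has to deal with \emph{all} pasts at once. The natural attempt is to extract a common part from the laws that the different pasts assign to a long word. With non-summable rates, these laws can be pairwise close and yet have almost no common part, because each word may be penalized by some past.

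We draw instead \emph{two} candidate words, without looking at the past, and let the past choose between them later. The candidates agree at most sites, and those sites can be output at once. By the marriage theorem, a choice reproducing the correct law exists if, for every set $C$, the probability that both candidates fall in $C$ does not exceed the correct probability of $C$. We make the candidates slightly noisy copies of each other, so that hypercontractivity raises the probability of $C$ to a power $1+\theta$. This gain outweighs the penalty that any past can impose. The choices still pending form a new chain of the same type, and we iterate.

Several ingredients are borrowed. Writing transition probabilities as mixtures of simpler ones goes back to Kalikow~\cite{kal90} and \cite{cff02}. Block couplings based on square-sum estimates come from \cite{jop12}. Nested markers and marriage lemmas were brought to finitary coding by Keane and Smorodinsky~\cite{ks79}; see also \cite{spi20} for a construction by successive levels. The new step is the use of a hypercontractive pair of candidates.

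\section{Preliminaries}
\label{S2}

Let $E$ be a finite alphabet and $\Omega=E^{\Z}$. A \emph{past} is an element $x=(\ldots,x_{-2},x_{-1})$ of $\Omega_{-\infty}^{-1}=E^{\{\ldots,-2,-1\}}$. If $w$ is a finite word, $xw$ is the past obtained by appending $w$ to $x$. We write $x\equiv_k y$ if the last $k$ symbols of $x$ and $y$ coincide. The total variation distance is $\|\alpha-\beta\|=\sup_C|\alpha(C)-\beta(C)|$.

\begin{definition}
A \embf{regular $g$-function} is a family of probabilities $P(\,\cdot\,|\,x)$ on $E$, indexed by pasts, such that each $P(a\,|\,\cdot\,)$ is continuous and strictly positive. Its \embf{continuity rates} are
\begin{equation}
\var_k(P)\;=\;\sup\Bigl\{\Bigl|\log\frac{P(a\,|\,x)}{P(a\,|\,y)}\Bigr|\colon a\in E,\ x\equiv_k y\Bigr\},\qquad k\ge0 .
\end{equation}
A \embf{$g$-measure} for $P$ is a shift-invariant probability measure on $\Omega$ under which the conditional law of $X_0$ given $X_{-\infty}^{-1}$ is $P(\,\cdot\,|\,X_{-\infty}^{-1})$.
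\end{definition}

By compactness, $P$ is bounded away from zero and has at least one $g$-measure. Using differences instead of logarithms changes the rates only by a bounded factor.

We compare two ways of producing a process from an i.i.d.\ sequence $U=(U_t)_{t\in\Z}$ with values in a standard Borel space.

\begin{definition}
A measure $\mu$ on $\Omega$ is a \embf{finitary factor} of $U$ if it is the law of a process $X_t=F\bigl((U_{t+s})_{s\in\Z}\bigr)$ with the following property. There are measurable functions $F_R$ of $(U_{-R},\ldots,U_R)$, with values in $E\cup\{?\}$, such that almost surely $F_R\in\{X_0,?\}$ for all $R$, and $F_R=X_0$ for all large $R$.
\end{definition}

\begin{definition}
\label{d:past}
A $g$-measure $\mu$ for $P$ is \embf{generated from the past} if, for some i.i.d.\ sequence $U$, it is the law of a process $X_t=F(U_t,U_{t-1},\ldots)$ such that
\begin{equation}
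\label{eq:innov}
\PP\bigl(X_t=a\bigm|U_s,\ s<t\bigr)\;=\;P\bigl(a\bigm|X_{-\infty}^{t-1}\bigr)\qquad\text{for all }a\in E .
\end{equation}
\end{definition}

In coupling from the past, one fixes an update rule $\Phi$ such that $\Phi(U_t,x)$ has law $P(\,\cdot\,|\,x)$. One then shows that the recursion $X_t=\Phi(U_t,X_{-\infty}^{t-1})$ has a solution determined by the inputs up to time $t$. Every successful scheme of this kind satisfies Definition~\ref{d:past}. The definition is more permissive, since it does not ask $F$ to be finitary.

We use two classical tools. The first is the hypercontractive inequality of Bonami and Beckner \cite{bon70,bec75}, in the form given in \cite[Chapter 9]{odo14}.

\begin{theorem}
\label{th:bb}
Let $B$ be uniform on $\{0,1\}^d$ and $0<\rho<1$. Let $B'$ be obtained from $B$ by flipping each bit independently with probability $(1-\rho)/2$. Then, for every $f\ge0$,
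\begin{equation}
\EE\bigl[f(B)f(B')\bigr]\;\le\;\bigl(\EE f(B)^{1+\rho}\bigr)^{2/(1+\rho)} .
\end{equation}
\end{theorem}

The second is a weighted form of the marriage theorem (cf.\ \cite{str65}).

\begin{lemma}
\label{l:hall}
Let $S$ be a finite set, $\pi$ a probability on $S\times S$, $\beta$ a probability on $S$, and $a>0$. Suppose that $a\,\pi(C\times C)\le\beta(C)$ for all $C\subset S$. Then one can attach to each pair $e=(z,z')$ a probability $\sigma(\,\cdot\,|\,e)$ on $\{z,z'\}$ in such a way that $a\sum_e\pi(e)\,\sigma(\,\cdot\,|\,e)\le\beta$.
\end{lemma}

\begin{proof}
Join a source to each pair $e$ with capacity $a\pi(e)$, each pair to its entries with infinite capacity, and each $z\in S$ to a sink with capacity $\beta(z)$. Consider a cut of finite capacity, and let $C$ be the set of elements of $S$ on the side of the source. All pairs on that side lie in $C\times C$, so the capacity is at least $a(1-\pi(C\times C))+\beta(C)\ge a$. By the max-flow min-cut theorem, some flow saturates all the edges leaving the source. It defines $\sigma$.
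\end{proof}

Finally, for $q\ge1$ and probabilities $\alpha,\beta$ with the same finite support, put
\begin{equation}
D_q(\alpha,\beta)\;=\;\sum_z\alpha(z)^{1+q}\beta(z)^{-q}\;\ge\;1 .
\end{equation}
The function $(a,b)\mapsto a^{1+q}b^{-q}$ is convex and homogeneous of degree one. Hence $D_q$ is jointly convex, and does not increase on passing to marginals. The Cauchy--Schwarz and H\"older inequalities give, respectively,
\begin{equation}
\label{eq:holder}
\|\alpha-\beta\|^2\le D_1(\alpha,\beta)-1
\qquad\text{and}\qquad
\alpha(C)^{1+1/q}\le D_q(\alpha,\beta)^{1/q}\,\beta(C)
\end{equation}
for every set $C$.

\section{Main results}
\label{S3}

\begin{theorem}
\label{th:main}
Let $P$ be a regular $g$-function such that
\begin{equation}
\label{eq:hyp}
\lim_{k\to\infty}\sqrt k\,\var_k(P)\;=\;0 .
\end{equation}
Then its (unique) $g$-measure is a finitary factor of an i.i.d.\ process.
\end{theorem}

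The rates are non-increasing, so \eqref{eq:hyp} holds whenever they are square-summable. It holds, for instance, for the long-range Ising chain
\[
P(a\,|\,x)\;\propto\;\exp\Bigl(a\sum_{k\ge1}J_kx_{-k}\Bigr),\qquad a=\pm1,
\]
if $J_k=O(k^{-\alpha})$ with $\alpha>3/2$, whatever the signs and the strength of the couplings.

Meyerovitch and Spinka~\cite{ms24} proved that a finite-valued finitary factor of an i.i.d.\ process is also a finitary factor of a finite-valued i.i.d.\ process with arbitrarily small excess of entropy. This gives the following consequence.

\begin{corollary}
Assume \eqref{eq:hyp}, and let $h$ be the entropy of the $g$-measure. For every $\epsilon>0$, this measure is a finitary factor of a finite-valued i.i.d.\ process of entropy less than $h+\epsilon$.
\end{corollary}

The next two statements show that neither the type of coding nor the exponent can be improved.

\begin{theorem}
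\label{th:cftp}
There is a regular $g$-function on $E=\{0,1\}$, with $\var_k(P)=O(1/k)$, whose unique $g$-measure is not generated from the past.
\end{theorem}

\begin{proposition}
\label{pr:sharp}
For every $a<1/2$ there is a regular $g$-function, with $\var_k(P)=O(k^{-a})$, none of whose $g$-measures is a finitary factor of an i.i.d.\ process.
\end{proposition}

In Section~\ref{S31} we deduce Theorem~\ref{th:main} from a decomposition result, which is proven in Sections~\ref{S32} and~\ref{S33}. The two negative results are proven in Section~\ref{S34}.

\subsection{Word kernels and the coding}
\label{S31}

\begin{definition}
A \embf{word kernel} of length $\ell\ge1$ is a family of probabilities $\kappa(\,\cdot\,|\,x)$ on $E^\ell$, indexed by pasts, which all have the same support $S(\kappa)$ and are uniformly bounded away from zero on it. It is \embf{admissible} if
\[
\var_k(\kappa)\;:=\;\sup\Bigl\{\Bigl|\log\frac{\kappa(w\,|\,x)}{\kappa(w\,|\,y)}\Bigr|\colon w\in S(\kappa),\ x\equiv_ky\Bigr\}\;=\;o(k^{-1/2}).
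\]
A position in $\{1,\ldots,\ell\}$ is \embf{fixed} if all words of $S(\kappa)$ carry the same symbol there, and \embf{free} otherwise. The number of free positions is $\fr(\kappa)$.
\end{definition}

The product of two word kernels is
\[
(\kappa\kappa')(ww'\,|\,x)\;=\;\kappa(w\,|\,x)\,\kappa'(w'\,|\,xw).
\]
It is associative and linear in each factor. Its support is $S(\kappa)\times S(\kappa')$, and $\var_k(\kappa\kappa')\le\var_k(\kappa)+\var_k(\kappa')$. Thus products of admissible kernels are admissible.

\begin{proposition}
\label{pr:dec}
Let $\cK$ be a finite family of admissible kernels and let $\delta>0$. There exists $N\ge2$ with the following property. Every product $\kappa=\kappa_1\cdots\kappa_r$ of elements of $\cK$, with $N\le r<2N$, is a finite convex combination
\begin{equation}
\label{eq:dec}
\kappa\;=\;\sum_e c_e\,\kappa^e,\qquad c_e>0,
\end{equation}
of admissible kernels of the same length, such that $\sum_ec_e\fr(\kappa^e)\le\delta r$.
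\end{proposition}

The point is that the weights $c_e$ do not depend on the past. Note that \eqref{eq:dec} forces $S(\kappa^e)\subset S(\kappa)$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:hyp}, $P$ is an admissible kernel of length one. Put $\cK_0=\{P\}$. Given $\cK_{k-1}$, apply Proposition~\ref{pr:dec} with $\delta=2^{-k}$ to obtain an integer $N_k$. Fix a decomposition \eqref{eq:dec} for each sequence of $r\in[N_k,2N_k)$ elements of $\cK_{k-1}$. Let $\cK_k$ be the finite family of all kernels appearing in these decompositions.

The input at site $t$ is a family $U_t=(\xi_t^k,\zeta_t^k)_{k\ge1}$ of independent uniform variables on $[0,1]$.

\medskip\noindent
\emph{Step 1: nested partitions.}
Let $\Pi_0$ be the partition of $\Z$ into singletons. Given a partition $\Pi_{k-1}$ into intervals, give each interval $I$ the label $\xi^k_{\min I}$. Call $I$ a \emph{leader} if its label is smaller than those of the $N_k-1$ nearest intervals on each side. Almost surely there are leaders arbitrarily far in both directions.

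A stretch going from one leader (included) to the next (excluded) contains at least $N_k$ intervals. Divide it, from the left, into groups of $N_k$ intervals, and add the remainder to the last group. Merging each group defines $\Pi_k$. Every interval of $\Pi_k$ consists of $r\in[N_k,2N_k)$ intervals of $\Pi_{k-1}$.

\medskip\noindent
\emph{Step 2: kernels.}
Attach the kernel $P$ to every interval of $\Pi_0$. Suppose that $I\in\Pi_k$ is the union of the consecutive intervals $I_1,\ldots,I_r\in\Pi_{k-1}$. Take the decomposition of $\kappa_{I_1}\cdots\kappa_{I_r}$, use $\zeta^k_{\min I}$ to select an index $e$ with probability $c_e$, and put $\kappa_I=\kappa^e$.

The kernel $\kappa_I$ has length $|I|$, and we identify its positions with the sites of $I$. A site of $I$ is \emph{fixed at level $k$} if it is fixed for $\kappa_I$. Supports shrink from one level to the next, so a fixed site remains fixed, with the same symbol, at all later levels.

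Given the partitions, the expected number of free sites in $I\in\Pi_k$ is at most $2^{-k}|I|$. The intervals of $\Pi_k$ have bounded length. Hence the expected number of free sites in $[1,n]$ is at most $2^{-k}n+O(1)$ as $n\to\infty$. The construction commutes with the shift, so
\begin{equation}
\label{eq:free}
\PP(t\text{ is free at level }k)\;\le\;2^{-k}\qquad\text{for all }t\in\Z .
\end{equation}

Almost surely, then, every site $t$ is eventually fixed. Let $X_t$ be its symbol. By induction on $k$, the interval of $\Pi_k$ containing a given site, and its kernel, are found after reading finitely many inputs. Indeed, it suffices to explore $\Pi_{k-1}$ until a leader has been recognized on each side. Doing this for $k=1,2,\ldots$ until the origin is fixed shows that $X$ is a finitary factor of $U$.

\medskip\noindent
\emph{Step 3: the law of $X$.}
Let $\mu$ be any $g$-measure for $P$. Fix a finite interval $\Lambda$ and a level $k$, and condition on the partitions. Let $J$ be the union of the intervals of $\Pi_k$ that meet $\Lambda$. Draw a past $x$ from $\mu$, independently of $U$. Then draw a word $Y\in E^J$ from
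\[
\Bigl(\prod_{I\in\Pi_k,\ I\subset J}\kappa_I\Bigr)(\,\cdot\,|\,x),
\]
the factors being ordered from left to right.

Given the lower levels, the choices made at level $k$ in different intervals are independent. By \eqref{eq:dec} and multilinearity, averaging over them turns this product into the corresponding product at level $k-1$. After $k$ such averages we reach the product of $|J|$ copies of $P$. Therefore $Y_\Lambda$ has the law of the marginal $\mu_\Lambda$.

On the other hand, $Y$ agrees with $X$ at all sites of $J$ that are fixed at level $k$. By \eqref{eq:free}, the law of $X_\Lambda$ is within $|\Lambda|2^{-k}$ of $\mu_\Lambda$ in total variation. Letting $k\to\infty$ shows that $X$ has law $\mu$. In particular, we recover the uniqueness of $\mu$ proven in \cite{jop12}.
\end{proof}

\subsection{Loss of memory}
\label{S32}

In this subsection and the next, $\cK$ is a fixed finite family of admissible kernels. Let $L$ be their maximal length, let $c>0$ be a lower bound for their values on their supports, and put $v_k=\max_{\kappa\in\cK}\var_k(\kappa)$. Then $kv_k^2\to0$.

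A sequence $\kappa_1,\kappa_2,\ldots$ in $\cK$ and a past $x$ generate random words $W_1,W_2,\ldots$, where $W_i$ is drawn from $\kappa_i(\,\cdot\,|\,xW_1\cdots W_{i-1})$. We call $W_i$ the $i$th \emph{step}, and denote by $\nu^x_{s,t}$ the law of $(W_{s+1},\ldots,W_t)$. The support of this law does not depend on $x$, and each of its points has mass at least $c^{t-s}$. All suprema, infima and estimates below run over \emph{all} sequences in $\cK$. They can therefore be applied starting from any step.

We begin with pasts that are already close.

\begin{lemma}
\label{l:close}
For every $q\ge1$ and every integer $K\ge1$,
\[
\epsilon_{q,K}(n)\;:=\;\sup_{x\equiv_ny}D_q\bigl(\nu^y_{0,Kn},\nu^x_{0,Kn}\bigr)-1\;\longrightarrow\;0\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
Take $n$ so large that $v_n\le1$. Let $x\equiv_ny$ and $\kappa\in\cK$, and write $\kappa(w\,|\,x)=(1+u(w))\,\kappa(w\,|\,y)$. Then $|u|\le2v_n$, $e^{-1}\le1+u\le e$, and $u$ has mean zero under $\kappa(\,\cdot\,|\,y)$. On this range $(1+u)^{-q}\le1-qu+C_qu^2$, so
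\[
D_q\bigl(\kappa(\,\cdot\,|\,y),\kappa(\,\cdot\,|\,x)\bigr)\;\le\;1+4C_qv_n^2 .
\]
The relation $\equiv_n$ is preserved when the same word is appended to both pasts. Summing over the steps, starting with the last one, we get $1+\epsilon_{q,K}(n)\le\exp(4C_qKnv_n^2)$, which tends to $1$.
\end{proof}

For arbitrary pasts the same holds once an initial fraction of the steps is discarded. We need this for $D_q$, and not only in total variation, because Lemma~\ref{l:hall} involves sets of arbitrarily small probability.

\begin{lemma}
\label{l:mix}
For every $q\ge1$, every integer $K\ge2$ and every $\gamma>0$, there are arbitrarily large $n$ such that
\[
D_q\bigl(\nu^y_{n,Kn},\nu^x_{n,Kn}\bigr)\;\le\;1+\gamma\qquad\text{for all pasts }x,y .
\]
\end{lemma}

\begin{proof}
Put
\[
s(n)=1-\sup_{x,y}\bigl\|\nu^y_{n,2n}-\nu^x_{n,2n}\bigr\|,
\qquad
d(n)=\sup_{x,y}D_q\bigl(\nu^y_{n,2n},\nu^x_{n,2n}\bigr).
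\]
Then $s(n)\ge c^n>0$ and $1\le d(n)\le c^{-qn}$. From any two pasts, the next $2n$ steps can be coupled so that the last $n$ of them agree with probability at least $s(n)$. We call this coupling an \emph{attempt}. After a successful attempt the two current pasts are related by $\equiv_n$.

\medskip\noindent
\emph{Step 1: total variation.}
Make one attempt and, if it fails, a second one. After a success, the remaining steps up to step $8n$ can be made to agree with probability at least $1-\eta_n$, where $\eta_n=\epsilon_{1,6}(n)^{1/2}\to0$. This follows from Lemma~\ref{l:close} and \eqref{eq:holder}. Hence
\begin{equation}
\label{eq:srec}
s(4n)\;\ge\;(1-\eta_n)\,s(n)\bigl(2-s(n)\bigr).
\end{equation}
Choose $n_0$ such that $\eta_n\le1/4$ for $n\ge n_0$, and let $n$ run through the sequence $4^jn_0$. By \eqref{eq:srec}, $s(4n)\ge\frac98s(n)$ if $s(n)\le\frac12$, and $s(4n)\ge\frac9{16}$ otherwise. Thus the lower limit $s_*$ of $s(n)$ along the sequence is at least $1/2$. It satisfies $s_*\ge s_*(2-s_*)$, so $s_*=1$.

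\medskip\noindent
\emph{Step 2: longer windows.}
For every integer $K'\ge2$ and all $x,y$,
\begin{equation}
\label{eq:ext}
D_q\bigl(\nu^y_{n,K'n},\nu^x_{n,K'n}\bigr)\;\le\;d(n)\bigl(1+\epsilon_{q,K'}(n)\bigr).
\end{equation}
To see this, condition on $(W_{n+1},\ldots,W_{2n})=w$. Under either measure, the conditional law of the later steps is a mixture of laws started from pasts that end with $w$. By joint convexity, $D_q$ of these two conditional laws is at most $1+\epsilon_{q,K'}(n)$. Summing over $w$ gives \eqref{eq:ext}.

\medskip\noindent
\emph{Step 3: a recursion for $d$.}
Make one attempt from $x$ and $y$, and call $x',y'$ the resulting pasts. The pair $(\nu^y_{4n,8n},\nu^x_{4n,8n})$ is the average of the pairs $(\nu^{y'}_{2n,6n},\nu^{x'}_{2n,6n})$, taken for the shifted sequence of kernels. If the attempt succeeds, $D_q$ of the latter pair is at most $1+\epsilon_{q,6}(n)$. In any case it is at most $d(n)(1+\epsilon_{q,6}(n))$, by \eqref{eq:ext}. Joint convexity yields
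\[
d(4n)\;\le\;\bigl(1+\epsilon_{q,6}(n)\bigr)\Bigl[1+\bigl(1-s(n)\bigr)\bigl(d(n)-1\bigr)\Bigr].
\]
By Step 1, for large $n$ in our sequence this gives
\[
d(4n)-1\;\le\;\epsilon_{q,6}(n)+\tfrac12\bigl(d(n)-1\bigr).
\]
So $d(n)\to1$ along the sequence, and \eqref{eq:ext} with $K'=K$ concludes the proof.
\end{proof}

\subsection{Two candidates}
\label{S33}

We now construct the pair of candidates. It is essential that the exponent $\theta$ below does not depend on the number of steps.

\begin{lemma}
\label{l:pair}
For every $\gamma\in(0,1)$ there exist $\theta\in(0,1)$ and $r_0$ with the following property. For every $r\ge r_0$ and every past $y$, there is a coupling $(W,W')$ of two copies of $\nu^y_{0,r}$ such that
\begin{equation}
\label{eq:pair1}
\EE\,\#\{i\le r\colon W_i\ne W_i'\}\;\le\;\gamma r
\end{equation}
and, for every set $C$,
\begin{equation}
\label{eq:pair2}
\PP(W\in C,\ W'\in C)\;\le\;\nu^y_{0,r}(C)^{1+\theta}.
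\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\gamma/7$ and fix an integer $K\ge1/\eta$. By Lemma~\ref{l:mix} with $q=1$ and \eqref{eq:holder}, there is $n$ such that
\begin{equation}
\label{eq:tv}
\bigl\|\nu^x_{n,Kn}-\nu^{x'}_{n,Kn}\bigr\|\;\le\;\eta\qquad\text{for all }x,x'.
\end{equation}
Cut the steps $1,\ldots,r$ into consecutive groups of $Kn$ steps, leaving fewer than $Kn$ steps over. The \emph{core} of a group consists of its last $(K-1)n$ steps.

For the $j$th group, let $\alpha_j$ be the law of the core when the group is started directly from $y$. It is supported on at most $|E|^{LKn}$ points. Hence there is an integer $b$, depending only on $|E|,L,K,n,\eta$, and there is a map $\varphi_j$ on $\{0,1\}^b$ that sends the uniform measure to a measure within $\eta$ of $\alpha_j$.

Generate the groups one after another, starting from $y$, each together with a string $B_j\in\{0,1\}^b$. By \eqref{eq:tv}, this can be done in such a way that, conditionally on all earlier groups and strings,
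\begin{itemize}
\item the $j$th group has the law prescribed by the kernels and the current past;
\item $B_j$ is uniform;
\item the core equals $\varphi_j(B_j)$ with probability at least $1-2\eta$.
\end{itemize}
Generate the leftover steps from the kernels as well. We obtain a coupling of a uniform bit string $B=(B_j)_j$ with a sample of $\nu^y_{0,r}$. Let $\Gamma(\,\cdot\,|\,B)$ be the conditional law of the sample given $B$.

Choose $\rho\in(0,1)$ with $b(1-\rho)/2\le\eta$, and let $B'$ be the noisy copy of $B$ from Theorem~\ref{th:bb}. Given $(B,B')$, draw $W$ and $W'$ independently from $\Gamma(\,\cdot\,|\,B)$ and $\Gamma(\,\cdot\,|\,B')$. Both have law $\nu^y_{0,r}$.

Since $\PP(B_j\ne B_j')\le\eta$, the $j$th cores of $W$ and $W'$ differ with probability at most $2\eta+\eta+2\eta$. At most $\eta r+Kn$ steps lie outside the cores. This proves \eqref{eq:pair1} for $r\ge r_0:=Kn/\eta$.

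Finally, apply Theorem~\ref{th:bb} to $f=\Gamma(C\,|\,\cdot\,)$. As $0\le f\le1$,
\[
\PP(W\in C,\ W'\in C)=\EE\bigl[f(B)f(B')\bigr]\le\bigl(\EE f(B)\bigr)^{2/(1+\rho)}=\nu^y_{0,r}(C)^{2/(1+\rho)} .
\]
This is \eqref{eq:pair2} with $\theta=(1-\rho)/(1+\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:dec}]
We choose the parameters in the following order. Put $\gamma=\min\{1/10,\delta/(7L)\}$, and take $\theta$ and $r_0$ from Lemma~\ref{l:pair}. Put $q=1/\theta$ and fix an integer $K\ge1/\gamma$. By Lemma~\ref{l:mix}, there is $n\ge r_0$ such that
\begin{equation}
\label{eq:choice}
D_q\bigl(\nu^y_{n,2Kn},\nu^x_{n,2Kn}\bigr)\;\le\;1+\gamma\qquad\text{for all }x,y .
\end{equation}
Set $N=Kn$.

Let $\kappa=\kappa_1\cdots\kappa_r$ with $N\le r<2N$. Write the words of $S(\kappa)$ as $uz$, where $u$ consists of the first $n$ steps and $z$ of the others. Then
\[
\kappa(uz\,|\,x)\;=\;R_x(u\,|\,z)\,\beta_x(z),
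\]
where $\beta_x=\nu^x_{n,r}$ and $R_x$ is the conditional law of $u$ given $z$. Both factors have supports independent of $x$, and are bounded away from zero on them. If $x\equiv_kx'$, replacing $x$ by $x'$ changes $\log\beta_x$ by at most $\var_k(\kappa)$, and $\log R_x$ by at most $2\var_k(\kappa)$. Denote by $S$ the support of the $\beta_x$.

\medskip\noindent
\emph{Step 1: choosing a candidate.}
Fix a past $y$ and take the pair $(W,W')$ of Lemma~\ref{l:pair}. Delete the first $n$ steps of both, and let $\pi$ be the resulting law on $S\times S$. By \eqref{eq:pair2}, \eqref{eq:holder} and \eqref{eq:choice}, for every past $x$ and every $C\subset S$,
\[
\pi(C\times C)\;\le\;\beta_y(C)^{1+\theta}\;\le\;(1+\gamma)^\theta\beta_x(C)\;\le\;\frac{\beta_x(C)}{1-\gamma}.
\]
Lemma~\ref{l:hall} provides, for each $x$ and each pair $e=(z,z')$, a probability $\sigma_x(\,\cdot\,|\,e)$ on $\{z,z'\}$ such that
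\begin{equation}
\label{eq:sel}
(1-\gamma)\sum_e\pi(e)\,\sigma_x(\,\cdot\,|\,e)\;\le\;\beta_x .
\end{equation}

\medskip\noindent
\emph{Step 2: making the choice local and positive.}
Take $m$ with $\var_m(\kappa)\le\gamma$. Let $\hat x$ be the past that agrees with $x$ in the last $m$ positions and with $y$ elsewhere. Put $\tau=\gamma\inf_{x}\min_{z\in S}\beta_x(z)>0$ and, for $e=(z,z')$,
\[
\tilde\sigma_x(\,\cdot\,|\,e)=(1-\tau)\,\sigma_{\hat x}(\,\cdot\,|\,e)+\frac\tau2(\delta_z+\delta_{z'}),
\qquad
\lambda_x=\sum_e\pi(e)\,\tilde\sigma_x(\,\cdot\,|\,e).
\]
These probabilities depend only on the last $m$ symbols of $x$. By \eqref{eq:sel} and $\gamma\le1/10$,
\[
\lambda_x\;\le\;\Bigl(\frac{\exp\gamma}{1-\gamma}+\gamma\Bigr)\beta_x\;\le\;(1+4\gamma)\,\beta_x .
\]
Therefore $(1-5\gamma)\lambda_x\le(1-\gamma)\beta_x$. It follows that
\[
\beta_x^*\;=\;\frac{\beta_x-(1-5\gamma)\lambda_x}{5\gamma}
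\]
is a probability on $S$, and that $\beta_x^*\ge\beta_x/5$.

\medskip\noindent
\emph{Step 3: the decomposition.}
For the pairs $e$ with $\pi(e)>0$, and for one extra index $*$, define
\[
\kappa^e(uz\,|\,x)=R_x(u\,|\,z)\,\tilde\sigma_x(z\,|\,e),
\qquad
\kappa^*(uz\,|\,x)=R_x(u\,|\,z)\,\beta^*_x(z).
\]
By construction,
\[
\kappa\;=\;(1-5\gamma)\sum_e\pi(e)\,\kappa^e+5\gamma\,\kappa^* .
\]
Each of these kernels has a support independent of $x$ and is bounded away from zero on it. If $k\ge m$ and $x\equiv_kx'$, then $\tilde\sigma_x=\tilde\sigma_{x'}$ and $\beta^*_x-\beta^*_{x'}=(\beta_x-\beta_{x'})/(5\gamma)$. Hence the rates of $\kappa^e$ and $\kappa^*$ are $O(\var_k(\kappa))$ as $k\to\infty$, and these kernels are admissible.

A free position of $\kappa^e$, with $e=(z,z')$, lies either in one of the first $n$ steps or in a step where $z$ and $z'$ differ. We have $n\le\gamma r$ and $\fr(\kappa^*)\le Lr$. By \eqref{eq:pair1}, the average number of free positions is at most
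\[
L(n+\gamma r)+5\gamma Lr\;\le\;7\gamma Lr\;\le\;\delta r . \qedhere
\]
\end{proof}

\subsection{The two obstructions}
\label{S34}

\begin{proof}[Proof of Theorem~\ref{th:cftp}]
We build a $g$-function for which any disagreement between two pasts is likely to cause a new one. For $\ell\ge1$ let
\[
h_\ell(x)\;=\;(-1)^{\sum_{i=1}^{\ell}x_{-i}\,x_{i-2\ell-1}},
\]
which depends on the last $2\ell$ symbols of $x$. Define
\begin{equation}
\label{eq:ex}
P(1\,|\,x)\;=\;\frac12+24\sum_{j\ge6}4^{-j}\,h_{4^j}(x).
\end{equation}
Then $|P(1\,|\,x)-\frac12|\le\frac1{128}$. Only the terms with $2\cdot4^j>k$ contribute to $\var_k(P)$, so $P$ is regular and $\var_k(P)=O(1/k)$.

Suppose that its $g$-measure is generated from the past, with $X_t=F(U_t,U_{t-1},\ldots)$. We use the standard test from the theory of filtrations (see \cite{es01}). Let $U'$ coincide with $U$ at positive times and be an independent copy of $U$ at the other times. Let $X'$ be the process generated by $U'$, and put
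\[
\Delta=\{t\colon X_t\ne X'_t\},\qquad \cG_t=\sigma(U_s,U'_s\colon s\le t).
\]
We record three facts.
\begin{itemize}
\item[(a)] Given $\cG_{t-1}$, the symbols $X_t$ and $X'_t$ have the laws that $P$ assigns to their respective pasts. This follows from \eqref{eq:innov}.
\item[(b)] Almost surely $\Delta$ contains a negative time, because the two processes are independent up to time $0$ and $P$ is bounded away from $1$.
\item[(c)] $\PP(t\in\Delta)\to0$ as $t\to\infty$, because $F$ can be approximated in probability by functions of finitely many coordinates.
\end{itemize}

We claim that for every $s\in\Z$ and every $\ell=4^j$ with $j\ge6$,
\begin{equation}
\label{eq:claim}
\PP\bigl(\Delta\cap(s+\ell,s+2\ell]=\emptyset\bigm|\cG_{s+\ell}\bigr)\;\le\;\tfrac18
\end{equation}
on the event that $s\in\Delta$ and $\Delta\cap(s,s+\ell]=\emptyset$. The proof uses only (a), so we may take $s=0$.

Condition on $\cG_\ell$ and let $w=(w_{\ell+1},\ldots,w_{2\ell})$ be a word. For $\ell<t\le2\ell$, let $p_t$ and $p'_t$ be the transition probabilities at time $t$ of the two processes when both are continued by $w$. Put $d_t(w)=\|p_t-p_t'\|$. By (a), the probability that both processes follow $w$ is at most
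\begin{equation}
\label{eq:follow}
\prod_{t}\min\{p_t(w_t),p'_t(w_t)\}\;=\;Q(w)\prod_t\bigl(1-d_t(w)\bigr),
\end{equation}
where $Q$ is the probability on words with transition probabilities $\min\{p_t,p_t'\}/(1-d_t)$.

Let $3\ell/2<t\le2\ell$. At time $t$, the exponent in $h_\ell$ multiplies the symbol at each time $u\in[t-2\ell,t-\ell)$ by the symbol at time $2t-2\ell-1-u$. The latter time is positive, so the two processes agree there. The two exponents therefore differ, modulo $2$, by
\[
G_t(w)\;=\;\sum_{u\in\Delta,\ t-2\ell\le u\le0}w_{2t-2\ell-1-u}.
\]
Since $0\in\Delta$, the smallest index occurring in $G_t$ is $2t-2\ell-1>\ell$. These indices are distinct, so the $\ell/2$ linear forms $G_t$ are linearly independent modulo $2$. For a uniformly distributed word they are thus independent fair bits.

Call $w$ \emph{exceptional} if fewer than $\ell/8$ of the $G_t(w)$ equal $1$. By Hoeffding's inequality there are at most $2^\ell e^{-\ell/16}$ exceptional words. The sum of \eqref{eq:follow} over them is at most
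\[
\Bigl(1+\frac1{64}\Bigr)^{\ell}e^{-\ell/16}\;\le\;e^{-3\ell/64}.
\]
If $G_t(w)=1$, the terms of \eqref{eq:ex} involving $h_\ell$ have opposite signs for the two processes. The terms of lower order coincide, as they depend on at most the last $\ell/2$ symbols. Hence
\[
d_t(w)\;\ge\;\frac{48}{\ell}-48\sum_{i>j}4^{-i}\;=\;\frac{32}\ell .
\]
The sum of \eqref{eq:follow} over the non-exceptional words is therefore at most $e^{-4}$. Since $e^{-4}+e^{-3\ell/64}\le1/8$, the claim \eqref{eq:claim} follows.

Apply \eqref{eq:claim} successively for all $j\ge6$ with $2\cdot4^j\le k$. We obtain a constant $C$ such that, for all $s$ and all $k\ge0$,
\[
\PP\bigl(s\in\Delta,\ \Delta\cap(s,s+k]=\emptyset\bigr)\;\le\;C(k+1)^{-3/2}\,\PP(s\in\Delta).
\]
By (b), for $t\ge0$ the set $\Delta\cap(-\infty,t]$ almost surely has a largest element. Summing over its possible values,
\[
1\;\le\;C\sum_{k\ge0}(k+1)^{-3/2}\,\PP(t-k\in\Delta).
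\]
By (c) and dominated convergence, the right-hand side tends to $0$ as $t\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
By \cite{bhs18}, for every $p>2$ there is a regular $g$-function with $\sum_k\var_k(P)^p<\infty$ that has more than one $g$-measure. Its rates are $O(k^{-1/p})$, by monotonicity. It remains to recall why coexistence excludes a finitary coding; the argument is that of \cite{ms94,vdbs99}, see also \cite{gt14}.

Let $\mu\ne\mu'$ be $g$-measures for $P$, and suppose that $\mu$ is a finitary factor of an i.i.d.\ process. Take the indicator $f$ of a cylinder with $\mu'(f)=\mu(f)+3\delta$, $\delta>0$. Let $C_n$ be the event that the average of the first $n$ shifts of $f$ is at least $\mu(f)+2\delta$. Then $\mu'(C_n)\ge\delta$. The probabilities of a word of length $n$ under $\mu$ and $\mu'$ differ by a factor of at most $\exp\sum_{k<n}\var_k(P)=e^{o(n)}$. Hence $\mu(C_n)\ge e^{-o(n)}$.

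On the other hand, let $\bar f$ equal $0$ if the inputs in $[-R,R]$ certify that $f(X)=0$, and $1$ otherwise. Then $f(X)\le\bar f$, and $\EE\bar f\le\mu(f)+\delta$ for large $R$. Shifts of $\bar f$ by different multiples of $2R+1$ are independent. By Hoeffding's inequality, applied in each residue class, $\mu(C_n)$ decays exponentially. This is a contradiction.
\end{proof}

\begin{remark}
{\upshape Three questions are not answered here. The proof of Theorem~\ref{th:main} gives no useful bound on the size of the coding window. It does not cover rates $\var_k\le c/\sqrt k$ with a small constant $c$, for which uniqueness is known~\cite{bcjo}. Finally, we do not know whether the measures in Theorem~\ref{th:main} are finitarily \emph{isomorphic} to i.i.d.\ processes.}
\end{remark}

\end{document}
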